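\documentclass[reprint,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\EF}{E_\mathrm{F}}
\newcommand{\kF}{k_\mathrm{F}}
\newcommand{\vF}{v_\mathrm{F}}
\newcommand{\Dg}{\Delta_\mathrm{g}}
\newcommand{\Eb}{E_\mathrm{b}}

\begin{document}
\title{Binding and lifetime of the Higgs mode in an interaction-modulated Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the resonance frequency and the line width of the Higgs mode of a neutral Fermi superfluid beyond mean-field theory. To first order in the ratio $\Delta/\EF$ of gap and Fermi energy, virtual quasiparticle collisions bind the mode below the pair-breaking edge for every short-range Fermi-liquid interaction. In the dilute gas, the binding energy is $116\,(\kF a)^4\Delta^3/\EF^2$. Decay into two phonons gives a zero-temperature line width of $4.2\,(\kF a)^2\Delta^4/\EF^3$, to which thermal collisions add an activated term. Interaction modulation therefore produces a Lorentzian line below a rising continuum, instead of the edge divergence of mean-field theory. The results are asymptotic for $\Delta\ll\EF$ and do not extend to unitarity.
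\end{abstract}

\maketitle

In a Fermi gas near a Feshbach resonance, the attraction that forms Cooper pairs can be varied at frequencies comparable to the pairing gap. This gives direct access to the dynamics of the order parameter. Its phase oscillates as the Anderson-Bogoliubov phonon \cite{Anderson} and its amplitude as the Higgs mode \cite{Volkov}. The phonon is protected by symmetry. However, it has remained unclear whether the Higgs mode of the gas has a frequency and a lifetime of its own.

The quantity that decides this question is the inverse response $M(\omega)$ of the amplitude at zero momentum. In Bardeen-Cooper-Schrieffer (BCS) theory at zero temperature, with $\hbar=k_\mathrm{B}=1$,
\begin{equation}
M=2\nu\,\frac{\kappa\arccos\kappa}{\sqrt{1-\kappa^2}}\simeq\pi\nu\kappa,
\qquad \kappa=\sqrt{1-\omega^2/4\Dg^2}.
\label{e:bcs}
\end{equation}
Here, $\nu$ is the density of states per spin and $\Dg$ is the gap of the single-particle spectrum, which in BCS theory equals the pair field $\Delta$. The zero of $M$ coincides with the branch point at the pair-breaking edge. Hence, the absorption diverges as $(\omega-2\Dg)^{-1/2}$, free oscillations decay as $t^{-1/2}$, and no line width can be defined \cite{Volkov,Kurkjian}.

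Experiments in the strongly-interacting regime have excited the mode by radiofrequency driving \cite{Behrle}, by an interaction quench \cite{Dyke}, and by interaction modulation \cite{Kell}. After the quench, the oscillations decayed faster than $t^{-1/2}$, and an exponential decay could not be excluded. With modulation, Kell \textit{et al.}\ found a symmetric peak on a rising background. They compared its position with a trap average of $2\Delta$ and concluded that inhomogeneity alone does not explain its width. Neither of the last two experiments found a clear temperature dependence of the frequency. These observations are listed among the open problems of the field \cite{Castin}.

Theoretically, the mode has been found to leave the edge for energy-dependent pairing interactions \cite{Barankov,Althueser} and in a Gutzwiller treatment of the Hubbard model \cite{Lorenzana}. A subgap pole has also been reported from amplitude fluctuations in a superconductor \cite{Tian}. The closest earlier work is by Dzero and Yuzbashyan \cite{Dzero}. They solved the Eliashberg equations of an electron-phonon superconductor numerically, found an undamped bound mode, and pointed out that its binding energy is quadratic in the deformation of $M$. The neutral gas differs in two respects. Its bare interaction is instantaneous, and its gapless phonons open a decay channel. This channel appears as an instability of coherent oscillations in mean-field dynamics \cite{Turbulence,Barresi}, but we know of no calculation of the resulting spontaneous line width.

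Here, we determine the complex Higgs pole of the gas in a controlled diagrammatic expansion. Close to the exact edge, equation (\ref{e:bcs}) is replaced by
\begin{equation}
M(\omega)=\pi\nu\,(\kappa-\kappa_0),\qquad \kappa_0=\kappa'+i\kappa''.
\label{e:form}
\end{equation}
We obtain $\kappa'$ to first order in $\Delta/\EF$ and to all orders in the Fermi-liquid interaction, and show that it is always positive. For the dilute gas with scattering length $a<0$, we also obtain $\kappa''$ and the thermal broadening.

We start from a homogeneous, isotropic, three-dimensional Fermi liquid with short-range interactions and $s$-wave pairing, at first at $T=0$. We choose the Nambu Pauli matrices such that the BCS Hamiltonian is $H=\Delta\sigma_z+\xi\sigma_x$, with $\xi=\vF(k-\kF)$. Amplitude fluctuations couple to $\sigma_z$ and phase fluctuations to $\sigma_y$. The symmetry $\xi\to-\xi$ makes the $\xi$-integrated propagator diagonal, also for a real time-dependent $\Delta$. In imaginary time, we write its diagonal elements as $-u(\tau)$ and $u(-\tau)$, with $u=F+G$. The anomalous part $F$ is even in $\tau$ and the normal part $G$ is odd.

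We use the classification of diagrams by Rainer and Serene \cite{Rainer,Serene}. It states that, to first order in $\Delta/\EF$, weak-coupling theory is corrected by a single skeleton diagram. In this diagram, four $\xi$-integrated propagators join two copies of the exact normal-state scattering amplitude $\mathcal T$ on the Fermi surface. Long-wavelength pair fluctuations are of second order. The coupling between amplitude and phase is particle-hole odd, so that it also enters $M$ only at second order. The Landau interaction does not act, since a uniform amplitude oscillation induces no density or current.

The four lines of the diagram can be contracted in 24 ways. Four contractions contain only normal lines and carry the Fermi-surface average of $|\mathcal T|^2$. Four contain only anomalous lines and, by time-reversal invariance, carry the same average. The other 16 contain two lines of each kind. They carry the overlap of $\mathcal T$ with the amplitude in which one incoming and one outgoing particle are exchanged and time reversed. This exchange preserves momentum conservation and the average of $|\mathcal T|^2$. By the Cauchy-Schwarz inequality, the mixed term is therefore at most four times as large as the first. The diagram and its self-energy are thus
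\begin{align}
\Phi&=-\frac{\nu w}{2}\iint d\tau\,d\tau'\,\big(G^4+F^4-2\beta G^2F^2\big),
\qquad w>0,\quad |\beta|\le2,\\
\Sigma(\tau)&=w\big[F^3+G^3-\beta FG(F+G)\big].
\label{e:sigma}
\end{align}
The constant $w$ is of order $1/\EF$. It is fixed by the damping $\pi w\epsilon^2/2$ of a normal-state quasiparticle of energy $\epsilon$.

In the dilute gas, $\mathcal T=4\pi a/m$ and each line equals $\mp\nu u(\pm\tau)\sin(\kF r)/\kF r$. With $\int d^3r\,(\sin \kF r/\kF r)^4=\pi^2/\kF^3$, the second-order self-energy is $\Sigma=w\,u(\tau)u(-\tau)^2$, and
\begin{equation}
\beta=1,\qquad w=\frac{(\kF a)^2}{\pi^2\EF}.
\label{e:dilute}
\end{equation}
This value of $w$ reproduces Galitskii's damping rate \cite{Galitskii}.

In order to find the response, we set $z=i\epsilon$ and $\Sigma(z)=\int d\tau\,e^{z\tau}\Sigma(\tau)$. The inverse propagator has off-diagonal elements $-\xi$ and diagonal elements $-b(-z)$ and $b(z)$, where $b(z)=z+\Delta+\Sigma(z)$. Integration over $\xi$ gives $u(z)=\pi U(z)$, with $U=b/W$ and $W=\sqrt{b(z)b(-z)}$. A unit oscillation of $\Delta$ at frequency $\omega$ changes $b$ by $\delta b=1+\delta\Sigma(z)$. The same integration then gives the standard quasiclassical response (see, for example, ref.~\cite{Dzero})
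\begin{equation}
\delta U(z)=\frac{\delta b(z)-U_1U_2\,\delta b(-z)}{W_1+W_2},
\qquad
M=\nu\int d\epsilon\,\Big[\frac{U(z)}{\Delta}-\delta U(z)\Big].
\label{e:response}
\end{equation}
The indices refer to $z_{1,2}=z\pm\omega/2$, and we have used the gap equation to eliminate the pairing interaction.

For $0<\omega\le2\Dg$, the unperturbed functions obey $|U_1U_2|=1$ and $W_1+W_2\ge\sqrt{2|\epsilon|\omega}$. The kernel in equation (\ref{e:response}) is therefore integrable at $\epsilon=0$, uniformly up to the edge. Consequently, the expansion in $w$ is regular and its first-order term is continuous at $\kappa=0$, provided that $\kappa$ refers to the exact gap. This establishes equation (\ref{e:form}) with $\kappa'=-M(2\Dg)/\pi\nu$.

We now evaluate $M(2\Dg)$ to first order in $\Sigma$. The gap is the zero of $b(-z)$, so that
\begin{equation}
b(z)=(z+\Dg)[1+\eta(z)],\qquad
\Dg=\Delta+\Sigma(-\Delta),\qquad
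\eta(z)=\frac{\Sigma(z)-\Sigma(-\Delta)}{z+\Delta}.
\end{equation}
Since $\Sigma$ contains three gapped lines, $\eta$ is analytic for $|\mathrm{Re}\,z|<3\Delta$. At zeroth order, $W$ equals $W_0(z)=(\Dg^2-z^2)^{1/2}$. At the edge, one finds $U_1U_2=-W_1/W_2$, and hence $\delta U=1/W_0(z-\Dg)$. A shift of the contour confirms that $M=0$ at this order.

At first order, $\ln U$ changes by the odd part $\eta_\mathrm{o}$ of $\eta$, and $\ln W$ by the even part $\eta_\mathrm{e}$. The change of $\delta U$ is
\begin{equation}
\frac{W_1(\eta_{\mathrm o1}+\eta_{\mathrm o2}-\eta_{\mathrm e1})-W_2\eta_{\mathrm e2}}{W_2(W_1+W_2)}
+\frac{\delta\Sigma(z)+(W_1/W_2)\,\delta\Sigma(-z)}{W_1+W_2}.
\end{equation}
Under the integral we may symmetrize in $z\to-z$, which maps $z_1$ to $-z_2$. The two terms then reduce to $[\eta_\mathrm{o}(z_2)-\eta(-z_1)]/W_2$ and $\delta\Sigma(z)/W_1$. In the first, we shift the contour to $\mathrm{Re}\,z_2=0$, where $\eta_\mathrm{o}$ drops out. Likewise, the even part of $U$ is that of $(\Dg+z\eta)/W_0=(\Delta+\Sigma-\Delta\eta)/W_0$. Together, we obtain
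\begin{equation}
M(2\Dg)=\nu\int d\epsilon\,\bigg[\frac{\Sigma(z)/\Delta-\eta(z)+\eta(z-2\Delta)}{W_0(z)}-\frac{\delta\Sigma(z)}{W_0(z+\Delta)}\bigg].
\label{e:Mz}
\end{equation}

This expression vanishes for $\Sigma=c_0+c_1z$ with $\delta\Sigma=c_0/\Delta$. These are the terms generated by the short-time singularity of equation (\ref{e:sigma}), which is cut off at $|\tau|\sim1/\EF$. They only renormalize the quasiparticle weight and the pairing interaction, and they include the Gor'kov--Melik-Barkhudarov reduction of the gap \cite{GMB}. We absorb them, and from here on $\Delta$ is the physical gap to leading order.

Equation (\ref{e:Mz}) is simplest in the time domain and in units of $\Delta=1$. We use
\begin{equation}
\int d\epsilon\,\frac{e^{z\tau}}{W_0(z)}=2K_0(|\tau|),\qquad
\eta(z)=\int d\tau\,\Sigma(\tau)e^{-\tau}\int_0^\tau d\tau'\,e^{(z+1)\tau'},
\end{equation}
where $K_n$ are modified Bessel functions. With $x=|\tau|$, the result is
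\begin{align}
M(2\Dg)&=2\nu\int d\tau\,\Big\{\Sigma(\tau)\big[K_0(x)-2e^{-\tau}h(x)\big]-\delta\Sigma(\tau)\,e^{-\tau}K_0(x)\Big\},
\label{e:master}\\
h(x)&=\int_0^xK_0(t)\sinh t\,dt=x\,(K_0\sinh x+K_1\cosh x)-1.
\end{align}
The propagators that enter $\Sigma$ and its variation $\delta\Sigma$ are
\begin{equation}
F=K_0,\qquad G=\mathrm{sgn}(\tau)K_1,\qquad \delta F=K_0\cosh\tau,\qquad \delta G=-K_0\sinh\tau.
\label{e:prop}
\end{equation}

Equation (\ref{e:master}) holds for any weak self-energy of this local, gapped kind, which allows for a check. For boson exchange, $\Sigma=D(x)u(\tau)$, it reduces to $M=-8\nu\int_0^\infty dx\,D\,\partial_x(hK_0\sinh x)$. This vanishes for an instantaneous interaction and is negative for any $D$ that decreases to zero. The mode is then bound, in agreement with the numerical finding of ref.~\cite{Dzero}.

For collisions, we insert equations (\ref{e:sigma}) and (\ref{e:prop}) and add the contributions of $\pm\tau$. With $C=\cosh x$ and $S=\sinh x$, we find
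\begin{align}
\kappa'&=\frac{8}{\pi}\,w\Delta\,(J_0+\beta J_1),\qquad J_n=\int_0^\infty j_n\,dx,\\
j_0&=\tfrac12K_0^2\big[(3C^2-1)K_0^2+3S^2K_1^2\big]+h\,(CK_0^3-SK_1^3),\\
j_1&=\tfrac12K_0^2\big[4CSK_0K_1-S^2(K_0^2+K_1^2)\big]+h\,K_0K_1(SK_0-CK_1).
\end{align}
All power-law singularities have cancelled, and both integrals converge without a cutoff. To evaluate them, we subtract the logarithmic singularities and define
\begin{equation}
r_0=j_0-K_0^4-\tfrac32K_0^2+\tfrac12K_0,\qquad
r_1=j_1-2K_0^3+K_0^2+\tfrac14K_0.
\end{equation}
The moments $\int_0^\infty K_0^n\,dx$ are $1.571$, $2.467$, $6.949$ and $27.241$ for $n=1,\dots,4$ \cite{Bailey}. The remainders are bounded and small. From tabulated Bessel functions, they are
\[
\begin{array}{c|rrrrrrr}
x&0.05&0.1&0.2&0.4&0.8&1.6&3.2\\ \hline
r_0&0.14&0.32&0.36&0.23&0.099&0.058&0.013\\
r_1&-0.16&-0.15&-0.01&0.22&0.233&0.074&0.008
\end{array}
\]
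The trapezoidal rule in $\ln x$ gives $\int r_0\,dx=0.29$ and $\int r_1\,dx=0.27$, and hence
\begin{equation}
\kappa'=\frac{8}{\pi}\,w\Delta\,(30.44+11.31\,\beta).
\label{e:kre}
\end{equation}
Since $|\beta|\le2$, the bracket exceeds $7$. The zero of $M$ therefore lies at positive $\kappa$, on the physical sheet, and the Higgs mode is bound for every Fermi-liquid interaction. For the dilute gas, equation (\ref{e:dilute}) gives $\kappa'=10.8\,(\kF a)^2\Delta/\EF$.

In the next step, we calculate the damping in the dilute gas. At $T=0$, the leading decay is into two phonons with frequency $\Delta$ and opposite momenta. Further phonons cost further powers of $\Delta/\EF$. Decay into a phonon and a shallow exciton of higher angular momentum has a phase space that vanishes as a power of $\kF a$.

For a phonon of frequency $\omega$ and wave number $q$, we define $p=\vF q\zeta$ and $y=(\omega^2-p^2)/4\Delta^2$. Angular brackets denote the average over the direction cosine $\zeta$. With $D_1=(z-\omega)^2-\xi^2-\Delta^2$ and $D_2=z^2-(\xi+p)^2-\Delta^2$, the basic loop integral is
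\begin{equation}
\int d\xi\int\frac{d\epsilon}{2\pi}\,\frac{1}{D_1D_2}=\frac{f(y)}{2\Delta^2},\qquad
f(y)=\frac{\arcsin\sqrt y}{\sqrt{y(1-y)}}.
\label{e:loop}
\end{equation}
The inverse propagator of the field $\phi$ that multiplies $\sigma_y$ is $M_\phi=-2\nu\langle\psi\rangle$, where $\psi(y)=yf(y)$ \cite{Anderson,Kurkjian}. At $\omega=\Delta$, we have $y=(1-Q^2\zeta^2)/4$ with $Q=\vF q/\Delta$. Since $\psi$ is increasing, the dispersion relation $\langle\psi\rangle=0$ has a unique solution $Q$. The residue and the group velocity of this phonon are
\begin{equation}
Z=\frac{1}{|\partial_\omega M_\phi|}=\frac{\Delta}{\nu\langle\psi'\rangle},\qquad
v_\mathrm{g}=\vF Q\,\frac{\langle\zeta^2\psi'\rangle}{\langle\psi'\rangle}.
\end{equation}

The decay is described by a term $\frac12\Lambda\,\delta\Delta\,\phi^2$ in the action. In terms of $\mathcal G_\xi(z)=(z-H)^{-1}$, its coefficient is the triangle diagram
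\begin{equation}
\Lambda=2\nu\Big\langle\int d\xi\int\frac{d\epsilon}{2\pi}\,\mathrm{tr}\big[\mathcal G_\xi(z+\Delta)\,\sigma_z\,\mathcal G_\xi(z-\Delta)\,\sigma_y\,\mathcal G_{\xi+p}(z)\,\sigma_y\big]\Big\rangle.
\end{equation}
At the edge, the triangle can be reduced to the loop (\ref{e:loop}). The matrix $X=(\sigma_x+i\sigma_y)/2\xi$ obeys $\sigma_z=2\Delta X-[H,X]$, so that
\begin{equation}
\mathcal G_\xi(z+\Delta)\,\sigma_z\,\mathcal G_\xi(z-\Delta)=X\mathcal G_\xi(z-\Delta)-\mathcal G_\xi(z+\Delta)X.
\end{equation}
Just below the edge, the factor $1/\xi$ appears as $\xi/(\xi^2+\kappa^2\Delta^2)$, and it is therefore a principal value. The two terms give equal contributions after $z\to-z$, and the trace yields
\begin{equation}
\Lambda=4\nu\Big\langle\mathrm P\!\!\int d\xi\int\frac{d\epsilon}{2\pi}\,\frac{N}{\xi D_1D_2}\Big\rangle,\qquad N=\xi\Delta-p\,(z-2\Delta).
\end{equation}
We now use the algebraic identity
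\begin{equation}
\frac N\xi=\Delta+\frac{p}{p^2+\Delta^2}\bigg[\frac{(z-2\Delta)D_2-zD_1}{\xi}-2N\bigg].
\end{equation}
The first term in the bracket integrates over $\epsilon$ to $\Delta/(2\xi\sqrt{\xi^2+\Delta^2})$, whose principal value vanishes. In the second, the symmetry $(z,\xi)\to(\Delta-z,-p-\xi)$ of $D_1D_2$ allows us to replace $N$ by $p\Delta$. Hence,
\begin{equation}
\Lambda=\frac{4\nu}{\Delta}A,\qquad
A=\Big\langle\frac{\psi}{1-2y}\Big\rangle=2\Big\langle\frac{y^2f}{1-2y}\Big\rangle,
\end{equation}
where the last step uses $\langle\psi\rangle=0$. Since $y\le1/4$, the amplitude $A$ is strictly positive, and the decay cannot vanish by cancellation.

The two-phonon cut contributes
\begin{equation}
\mathrm{Im}\,M=-\frac{\pi}{2}\Lambda^2Z^2\int\frac{d^3q}{(2\pi)^3}\,\delta(2\Delta-2\omega_q)=-\frac{\Lambda^2Z^2q^2}{8\pi v_\mathrm{g}}.
\end{equation}
Gaussian quadrature of the angular averages gives $Q=1.864$, $A=0.118$, $\langle\psi'\rangle=1.039$ and $\langle\zeta^2\psi'\rangle=0.257$. With $\pi^2\nu\vF^3=2\EF^2$, we arrive at
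\begin{equation}
\kappa''=\frac{A^2Q}{\langle\psi'\rangle\langle\zeta^2\psi'\rangle}\,\frac{\Delta^2}{\EF^2}=0.097\,\frac{\Delta^2}{\EF^2}.
\end{equation}
Since $\Delta/\EF$ is exponentially small in $1/\kF|a|$, we have $\kappa''\ll\kappa'$. The pole at $\omega\simeq2\Dg-\Delta\kappa_0^2$ then has the binding energy $\Eb=\Delta\kappa'^2$ and the full width $\Gamma_0=4\Delta\kappa'\kappa''$.

At a temperature $0<T\ll\Delta$, real collisions with thermal quasiparticles become possible. The spectral density of $u$ is $\rho(\epsilon)=\sqrt{(\epsilon+\Delta)/(\epsilon-\Delta)}$ for $|\epsilon|>\Delta$. The self-energy $w\,u(\tau)u(-\tau)^2$ thus gives a quasiparticle at the gap minimum the damping
\begin{equation}
\gamma=\pi w\iint d\epsilon_1d\epsilon_2\,\rho_1\rho_2\rho_3\big[(1-n_1)(1-n_2)n_3+n_1n_2(1-n_3)\big],
\end{equation}
where $\epsilon_3=\epsilon_1+\epsilon_2-\Delta$ and $n$ is the Fermi function. The integral is dominated by all three energies lying just above $\Delta$, where $\rho\simeq\sqrt{2\Delta/(\epsilon-\Delta)}$. At fixed $\epsilon_3$, the integral of $\rho_1\rho_2$ equals $2\pi\Delta$, and the remaining integral gives $\gamma=2\pi^2w\Delta\sqrt{2\pi\Delta T}\,e^{-\Delta/T}$.

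The branch points of $W_1$ and $W_2$ are both displaced by this damping, so that the edge moves to $2\Dg(T)-2i\gamma$ and the width increases by $4\gamma$. Vertex corrections do not move the branch points. They change only $\kappa_0$ and enter the width with the small factor $\kappa'$. Thermal phonons modify $\Gamma_0$ by powers of $T/\Delta$. To leading order, the resonance frequency and the line width of the dilute gas are therefore
\begin{align}
\omega_\mathrm{H}&=2\Dg(T)-116\,(\kF a)^4\,\frac{\Delta^3}{\EF^2},
\label{e:freq}\\
\Gamma&=(\kF a)^2\,\frac{\Delta}{\EF}\bigg[4.2\,\frac{\Delta^3}{\EF^2}+8\sqrt{2\pi\Delta T}\,e^{-\Delta/T}\bigg].
\label{e:width}
\end{align}
The width saturates at $\Gamma_0$ below $T\approx\Delta/[2\ln(\EF/\Delta)]$, and the line remains separated from the continuum up to about twice this temperature.

Finally, we turn to the measured signals. A weak modulation $\delta(1/a)=\alpha\cos\omega t$ changes the energy density by $-m\alpha\Delta^2\cos(\omega t)/4\pi$. It thus acts on the amplitude with a force of magnitude $m\alpha\Delta/2\pi$. Near the edge, the absorbed power per volume at $T=0$ is
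\begin{equation}
P(\omega)=\frac{\omega}{2}\Big(\frac{m\alpha\Delta}{2\pi}\Big)^2\mathrm{Im}\frac1M=\frac{m\alpha^2\Delta^3}{2\pi\kF}\,\mathrm{Im}\,\frac{1}{\kappa-\kappa_0}.
\label{e:power}
\end{equation}
If the gas rethermalizes during the modulation, the initial decay rate of the condensate fraction is proportional to $P$. Below the edge, equation (\ref{e:power}) is a symmetric Lorentzian at $\omega_\mathrm{H}$ with full width $\Gamma_0$. Above the edge, $\kappa=-i|\kappa|$ and $P\propto|\kappa|/(|\kappa|^2+\kappa'^2)$ for $|\kappa|\gg\kappa''$. The continuum therefore rises as a square root, has its maximum at $2\Dg+\Eb$, and only then joins the BCS result.

After a sudden perturbation, the Fourier transform of $1/M$ oscillates as $e^{-2i\Dg t}$ with an envelope proportional to
\begin{equation}
\frac{1}{\sqrt{\pi t}}+B\,e^{B^2t}\,\mathrm{erfc}(-B\sqrt t\,),\qquad B=e^{i\pi/4}\kappa_0\sqrt\Delta.
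\end{equation}
The $t^{-1/2}$ law of BCS theory holds only for $t\ll1/\Eb$. It is followed by an oscillation at $\omega_\mathrm{H}$ that decays as $e^{-\Gamma_0t/2}$, and eventually by a weak $t^{-3/2}$ tail.

The binding in equation (\ref{e:freq}) differs from the shift of $0.43\,\Delta^3/\EF^2$ reported in ref.~\cite{Tian}. That shift is measured from twice the order parameter and stems from a term in $M$ that diverges as $1/\kappa$. Such a term also arises when $\pi\nu\kappa$ is expanded in a displacement of the edge itself. It is absent when $\kappa$ refers to the exact edge, because particle-hole symmetry makes the matrix element for creating two quasiparticles vanish at $\xi=0$. We have therefore measured the binding from $2\Dg$ throughout.

A symmetric peak, a rising background and a width that exists in a homogeneous gas are also the features reported in ref.~\cite{Kell}. However, we cannot make a quantitative comparison. Our expansion gives $\kappa'\approx0.06$ at $\kF|a|=0.5$, using the gap of ref.~\cite{GMB}, but $\kappa'\approx1$ already at $\kF|a|=1$. It thus breaks down before reaching the measured range $-0.19\le1/\kF a\le0.49$. Its corrections are of relative order $\kF|a|$ for the dilute gas and $\Delta/\EF$ in general, the latter enhanced by logarithms. Moreover, the frequency in equation (\ref{e:freq}) follows the gap. Our result therefore does not explain the constant frequency observed up to temperatures near the transition.

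In conclusion, we have shown that the Higgs mode of a weakly paired Fermi liquid is a collective mode below the pair-breaking edge, whatever the strength of the short-range quasiparticle interaction. For the dilute gas, we have obtained its frequency, its intrinsic line width and the modulation spectrum without free parameters. A test requires a homogeneous sample on the BCS side, in which the modulation resonance is compared with an independent measurement of the single-particle gap. The continuation of the pole to unitarity remains an open problem.

\end{document}
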